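\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Closed conformal Killing--Yano tensors]{Complete metrics with closed conformal Killing--Yano tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify complete simply connected Riemannian manifolds with a closed
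conformal Killing--Yano two--form which has rank at least four somewhere.
No field equations are imposed, and the eigenvalues of the form may have any
multiplicities. A compact example of even dimension, with non--parallel form,
fibres over a Riemannian product, and the fibre is a sphere, a complex projective
space, or a sphere bundle over a complex projective space.

We then find, in every even dimension $2m$, all complete Einstein metrics of
non--negative scalar curvature with a principal tensor. Apart from space forms,
they are Ricci--flat and form explicit families on $\R^{2m}$, on
$S^{2j}\times\R^{2m-2j}$, and on $\CP^3$ minus a point. For $m\geq3$ each family
has $m-1$ parameters up to homothety. Its members have holonomy $SO(2m)$ and are
of type $D$, but are nowhere conformal to K\"ahler.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq4$. When does it
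carry a two--form $\omega$ such that
\begin{equation}\label{cky}
\nabla_a\omega_{bc}=2g_{a[b}\xi_{c]}
\end{equation}
for some vector field $\xi$? The solutions are the closed conformal
Killing--Yano (CKY) tensors. Dunajski and Gover \cite{DG} describe the K\"ahler
metrics in a conformal class as CKY tensors subject to algebraic constraints.
These say that $\omega^2$ is pure trace, and that $\omega$ is closed in the scale
which it defines. Equation \eqref{cky} keeps the closure, and drops the condition
on $\omega^2$. It is also the equation behind the hidden symmetries of rotating
black holes \cite{FKK}. If $n=2m$ and $\omega$ has $m$ functionally independent
eigenvalues on some open set, then $\omega$ is called a \emph{principal tensor}.

The local solutions of \eqref{cky} were found in \cite{KFK,HOY}, and the Einstein
metrics with a principal tensor are locally the Kerr--NUT--(A)dS metrics of
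\cite{CLP}. These results hold where the eigenvalues of $\omega$ do not collide.
They do not say which manifolds occur, or which of the Einstein metrics are
complete. For one--forms the global problem was solved by Tashiro \cite{Ta}. For
two--forms, Moroianu \cite{Mo} treated compact manifolds on which $\omega$ is the
derivative of a Killing vector, and Gauduchon and Moroianu \cite{GM} studied
dimension four. Particular smooth Einstein metrics were extracted from the local
families in \cite{Page,HSY,GLPP,CLP2}.

We shall solve the global problem assuming only that
$\omega\wedge\omega\not\equiv0$.\footnote{Forms of rank two behave differently.
Every warped product $g_\Sigma+x^2g_0$ over a surface $\Sigma$ carries the
solution $x\,\mathrm{vol}_\Sigma$, and need have no Killing vector.}
Theorem \ref{main} in \S\ref{sec3} identifies the complete simply connected
solutions with explicit torus quotients $(\cN\times Q)/T$, and gives the exact
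boundary conditions on the free functions in the metric. The requirement that $T$
acts freely is very restrictive. In \S\ref{sec4} we deduce that a compact simply
connected solution of even dimension, with $\nabla\omega\not\equiv0$, is a fibre
bundle with fibre
\[
S^d,\qquad \CP^k,\qquad\mbox{or an $S^d$--bundle over $\CP^k$}
\]
(Theorem \ref{compact}).

In \S\ref{sec5} we classify the gravitational instantons with a principal tensor,
with no assumptions at infinity (Theorem \ref{einstein}). The only one with
positive scalar curvature is the round sphere. The non--flat Ricci--flat ones
live on
\[
\R^{2m},\qquad S^{2j}\times\R^{2m-2j}\quad(1\leq j<m),\qquad
\CP^3\setminus\{\mathrm{point}\}.
\]
For $m=2$ they are the Taub--NUT and Kerr metrics, and for $j=m-1$ they are the
Riemannian Myers--Perry metrics \cite{MP}. To our knowledge the other families
are new as complete metrics. In \S\ref{sec6} we show that for $m\geq3$ their
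parameters are essential, and that none of them is conformal to K\"ahler,
although the Weyl tensor obstruction of \cite{DG} vanishes for all of them.

The plan of \S\ref{sec3} is modelled on the global theory of Hamiltonian
two--forms \cite{ACGT}, which was used in \cite{AC} to construct Ricci--flat
K\"ahler metrics on $\C^m$. Here $M$ need not be compact, complex or symplectic,
and the rank of $\omega$ may jump, so we argue from completeness alone.

\section{Killing vectors and the normal form}\label{sec2}
All manifolds are connected. Write $\omega(X,Y)=g(AX,Y)$, $L=-A^2$ and
$FX=\nabla_X\xi$. Equation \eqref{cky} and its integrability condition are
\begin{equation}\label{basic}
(\nabla_XA)Y=g(X,Y)\xi-g(\xi,Y)X,\qquad \hat AR=\hat F.
\end{equation}
Here $R$ is the curvature, viewed as a symmetric endomorphism of $\Lambda^2$, and
$\hat B(X\wedge Y)=BX\wedge Y+X\wedge BY$.

On an open set where the multiplicities of $L$ are constant, restrict $\nabla L$
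to an eigenspace of $L$, and $\nabla A$ to $\ker A$. This shows that the
component $\xi_y$ of $\xi$ in the $y$--eigenspace satisfies
\begin{equation}\label{grad}
\nabla y=-2A\xi_y,
\end{equation}
and that $\xi_y=0$ unless either $y>0$ has multiplicity two, or $y=0$ has
multiplicity one. The Killing vectors in the next result are known locally
\cite{KFK,HOY}. We need them on all of $M$.

\begin{prop}\label{killing}
Suppose that $\omega\wedge\omega\not\equiv0$. Then $F$ is skew and commutes with
$A$. There are $\ell\geq0$, $\ve\in\{0,1\}$, and polynomials with smooth
coefficients
\[
p(t)=\prod_{\mu=1}^\ell(t-y_\mu),\qquad \hat p(t)=t^\ve p(t),\qquad
K(t)=\hat p(t)(t-L)^{-1}\xi
\]
with the following properties. The functions $y_1\leq\dots\leq y_\ell$ are
non--constant double eigenvalues of $L$, and the remaining eigenvalues are
constant. The coefficients of $K(t)$ are a basis of an abelian algebra $\kk$ of
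Killing vectors, of dimension $\ell+\ve$, which preserves $\omega$. Moreover
$\nabla\hat p(t)=2AK(t)$.
\end{prop}
\begin{pf}
Let $S=F+F^T$ and $C=SA+AS$. As $\xi$ is a multiple of $\delta\omega$, we have
$\mathrm{tr}\,S=0$. As $A\xi$ is a gradient, $AF$ is symmetric. The operator
$\hat F\hat A=\hat AR\hat A$ is also symmetric, and this now reads
\[
\hat C(X\wedge Y)+SX\wedge AY+AX\wedge SY=0.
\]
A contraction gives $(n-3)C=0$. At a point where $A$ has rank at least four,
wedging with $AX$ shows that $SX=\lambda(X)AX$ whenever $AX\neq0$. Then
$\lambda(X)+\lambda(Y)=0$ if $AX\wedge AY\neq0$, and so $S=0$. Thus $F$ is skew
and commutes with $A$ at such a point.

Let $D(t)$ be the monic polynomial whose square is $\det(t-L)$ if $n$ is even,
and $t\det(t-L)$ if $n$ is odd. It has smooth coefficients and $D(L)=0$. Hence,
with $w=(t-L)^{-1}\xi$, the field $Dw$ is polynomial in $t$. From \eqref{basic}
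we find $\nabla D=2DAw$ and
\begin{equation}\label{dK}
\nabla_X(Dw)=D\big[g(X,Aw)w-g(X,w)Aw+(t-L)^{-1}(F+g(\xi,w)A)X\big].
\end{equation}
So $Dw$ is Killing where $A$ has rank at least four. On an open set where the
rank is at most two, $D=t^s(t-y)$ and $Dw=t^s\xi$. The non--leading coefficients
of $Dw$ are therefore Killing on all of $M$. If such an open set existed they
would vanish identically, so $D$ would be divisible by $t^s$ everywhere, and
$\omega\wedge\omega\equiv0$. Thus the rank is at least four on a dense set, and
the conclusions above hold on $M$. The fields $Dw$ preserve $\omega$, because
their contractions with $\omega$ are exact. They are built from $g$ and $\omega$,
so they commute.

On some open set the minimal polynomial $\hat p$ of $L$ on the vector $\xi$ has
constant degree, and by \eqref{grad} $D=D_0\hat p$ with $D_0$ constant. There $Dw$
is divisible by $D_0$. A Killing vector is determined by its values on an open set,
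so $Dw$, and then $D$, is divisible by $D_0$ everywhere. The quotients are $K(t)$
and $\hat p(t)$. We have $\ve=1$ when $\xi$ has a component $\xi_0\neq0$ in $\ker A$
on the open set. In that case $n$ is odd and $D_0(0)\neq0$, so $\hat p(0)\equiv0$.
\end{pf}

Formula \eqref{dK} remains true with $\hat p$ in place of $D$. Let $\cC$ be the
set of $a\geq0$ such that $a^2$ is a constant eigenvalue of $L$, with $0$ omitted
if $\ve=1$. Let $d_a$ be the generic dimension of the eigenspace $V_a$, and put
$d_a=0$ for $a\notin\cC$.

By a \emph{transversal} for $\cC$ we mean a manifold $P$ with a locally free
action of $\kk$, a $\kk$--valued connection form $\theta$, and a splitting
$\ker\theta=\bigoplus_{a\in\cC}V_a$ with metrics $g_a$ on the $V_a$. We require
that the local quotients of $P$ by $\kk$ are Riemannian products with factors
$g_a$, that $g_a$ is K\"ahler with a given K\"ahler form $\kappa_a$ if $a>0$, and
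that
\begin{equation}\label{dtheta}
d\theta=-2\sum_{a>0}a^{1-2\ve}K(a^2)\,\kappa_a .
\end{equation}
It is \emph{complete} if $|\theta|^2+\sum g_a$ is complete. For a polynomial $q$
of degree less than $\ell+\ve$, let $\theta[q]$ be the composition of $\theta$
with the linear form on $\kk$ which sends $K(t)$ to $q(t)$. Put
\[
y_\mu=x_\mu^2,\qquad U_\mu=p'(y_\mu),\qquad
\theta_\mu=\theta\big[\hat p(t)/(t-y_\mu)\big].
\]

\begin{theo}[{\cite[Theorem 2]{HOY}}]\label{local}
Suppose that $\omega\wedge\omega\not\equiv0$. Consider a point at which $\kk$
acts locally freely, and no $y_\mu$ is zero or a constant eigenvalue. Near this
point $M$ is the product of an open set with coordinates $x_\mu$ and a
transversal, and
\begin{equation}\label{normal}
\begin{split}
g&=\sum_\mu\Big(\frac{U_\mu}{X_\mu}dx_\mu^2+\frac{X_\mu}{U_\mu}\theta_\mu^2\Big)
+\frac{\ve c^2}{|p(0)|}\theta[p]^2+\sum_{a\in\cC}|p(a^2)|g_a,\\
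\omega&=\sum_\mu x_\mu dx_\mu\wedge\theta_\mu+\sum_{a>0}a\,p(a^2)\kappa_a,
\end{split}
\end{equation}
where $X_\mu=X_\mu(x_\mu)$, and $c\neq0$ is a constant. Conversely,
\eqref{normal} solves \eqref{cky}.
\end{theo}
\noindent
{\bf Remark.} The statement in \cite{HOY} has no hypothesis on the rank. Its proof
uses the fact that $F$ preserves the eigenspaces of $L$. This can fail in rank two,
and is supplied here by Proposition \ref{killing}.
\smallskip

The component $\xi_\mu=K(y_\mu)/\hat p'(y_\mu)$ of $\xi$ satisfies
\begin{equation}\label{norms}
|\nabla x_\mu|^2=|\xi_\mu|^2=X_\mu/U_\mu,\qquad y_\mu^\ve X_\mu=g(\xi,K(y_\mu)).
\end{equation}
If $\ve=1$ then $|\xi_0|^2=c^2/|p(0)|$, so $y_1$ vanishes nowhere on $M$. The
coordinate fields are $\p_\mu=\nabla x_\mu/|\nabla x_\mu|^2$.

A K\"ahler metric survives the removal of the constraint on $\omega^2$, although
it leaves the conformal class.
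\begin{col}
If a solution $\omega$ of \eqref{cky} is non--degenerate, then
$\tilde g=g(\sqrt L\,\cdot,\cdot)$ is a K\"ahler metric with K\"ahler form
$\omega$.
\end{col}
\begin{pf}
Write \eqref{normal} in the variables $y_\mu$. Then $(2\tilde g,2\omega)$ is the
K\"ahler structure of \cite[Theorem 1]{ACG}, with $2x_\mu X_\mu/U_\mu$ as the
coefficient of $\theta_\mu^2$. The claim extends from a dense set by continuity.
\end{pf}

\section{Complete manifolds}\label{sec3}
We first describe the models. Fix $\ell,\ve,c,\cC$ and the $d_a$. Take intervals
$I_1,\dots,I_\ell$ with non--empty interiors, such that
$|x_1|\leq x_2\leq\dots\leq x_\ell$ on $\Delta=\prod I_\mu$. No number $\pm a$ with
$a\in\cC$ may be interior to an $I_\mu$. We require $I_1\subset(0,\infty)$ if
$\ve=1$, and $I_1\subset[0,\infty)$ if $0\in\cC$.

An \emph{end} is an endpoint of an $I_\mu$ which belongs to $I_\mu$. It is a
\emph{pole} if it equals $0$ and $0\in\cC$, and a \emph{root} otherwise. Let $\cE$
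be the set of absolute values of the roots. Take smooth functions $X_\mu$ on $I_\mu$,
of sign $(-1)^{\ell-\mu}$ in the interior, such that
\begin{enumerate}
\item[(A)] $X_\mu$ has a simple zero at each root $e$ of $I_\mu$, and
$\lambda_a=\frac12|X_\mu'(e)|$ depends only on $a=|e|$. At a pole $X_1$ is a
non--vanishing smooth function of $x_1^2$.
\item[(B)] If $e$ is a root of $I_\mu$ and $|e|\in I_{\mu+1}$, then $X_\mu$ near
$e$ and $X_{\mu+1}$ near $|e|$ are restrictions of one smooth function of $x^2$.
\end{enumerate}
For $a\in\cE$ let $S_a$ be the unit sphere in $\C^{1+d_a/2}$. If there is a pole,
let $S_0$ be the unit sphere in $\R^{1+d_0}$. Define $\cN$ from
$\Delta\times\prod S_a$ by collapsing $S_{|e|}$ to a point wherever some $x_\mu$
is at an end $e$. This is a manifold. With $\sigma\in S_a$, its charts are
$z=\sqrt{|x_\mu-e|}\,\sigma$ at a root, $z=x_1\sigma$ at a pole, and
\begin{equation}\label{chart}
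z=\sqrt{-uu'}\,\sigma,\quad s=u+u',\qquad\mbox{where}\quad
u=y_{\mu+1}-a^2,\quad u'=y_\mu-a^2,
\end{equation}
at a \emph{collision} $y_\mu=y_{\mu+1}=a^2$.

Finally, take a complete transversal $Q$ for those $a\in\cC$ which are not
absolute values of ends. Put $v_a=K(a^2)/(a^{2\ve}\lambda_a)$ for $a\in\cE$, and
assume that
\begin{enumerate}
\item[(C)] each $v_a$ has a $2\pi$--periodic flow on $Q$, and $T=U(1)^\cE$ acts
freely on $\cN\times Q$. Here the $a$--th circle acts on $S_a$ by scalars, and on
$Q$ by the flow of $-v_a$.
\end{enumerate}
Let $\eta_a$ be the contact form of $S_a$, and let $g_{FS}$ be the metric of its
Hopf quotient. Then $P=(\prod S_a\times Q)/T$ is a transversal for $\cC$, with
\begin{equation}\label{P}
\theta=\theta_Q+\sum_{a\in\cE}v_a\eta_a,\qquad
g_a=\frac{g_{FS}}{a\lambda_a}\quad(a\in\cE\cap\cC),\qquad
g_0=\frac{g_{S_0}}{|X_1(0)|}\quad\mbox{for a pole}.
\end{equation}
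The \emph{model} is the manifold $(\cN\times Q)/T$, with the pair \eqref{normal}
on its dense open subset $\Delta^\circ\times P$.

\begin{theo}\label{main}
On every model $(g,\omega)$ extends to a smooth solution of \eqref{cky}. The metric
is complete if and only if every path which leaves all compact subsets of $\Delta$
has infinite length for $\sum U_\mu dx_\mu^2/X_\mu$. Conversely, every complete
simply connected solution of \eqref{cky} with $\omega\wedge\omega\not\equiv0$ is
isomorphic to a model.
\end{theo}

\subsection{Smoothness of the models}
The inverse of \eqref{normal} is
\[
g^{-1}=\sum_\mu\frac1{U_\mu}\Big(X_\mu\p_\mu^2+
\frac{K(y_\mu)^2}{y_\mu^{2\ve}X_\mu}\Big)+\frac{\ve K(0)^2}{c^2|p(0)|}
+\sum_a\frac{g_a^{-1}}{|p(a^2)|}.
\]
Consider a collision. Let $E$ be the Euler field of $z$ in the chart
\eqref{chart}, so that $2u\,\p/\p u=E+2u\p_s$. On the quotient $v_a$ rotates $z$.
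Write $t^{-\ve}K(t)=\lambda_a(v_a+uK_1(u))$ for $t=a^2+u$. By (A), (B) and
\eqref{P}, the terms belonging to $\mu$, $\mu+1$ and $V_a$ add up to
\begin{gather*}
\frac1{u-u'}\Big(\frac{B(u)}u-\frac{B(u')}{u'}\Big)+\gamma\frac{g_{FS}^{-1}}{|z|^2},\\
B(u)=\alpha(u)(E+2u\p_s)^2+\beta(u)(v_a+uK_1(u))^2 .
\end{gather*}
Here $\alpha$ and $\beta$ are smooth in $u$ and in the remaining coordinates, and
\[
\alpha(0)=\beta(0)=\gamma=a\lambda_a\prod_{\nu\neq\mu,\mu+1}|a^2-y_\nu|^{-1}.
\]
Thus $B(u)=\gamma(E^2+v_a^2)+uB_1(u)$ with $B_1$ smooth, and the sum is
\[
\gamma\,\frac{E^2+v_a^2+g_{FS}^{-1}}{|z|^2}+\frac{B_1(u)-B_1(u')}{u-u'}.
\]
The first term is $\gamma$ times the inverse Euclidean metric in $z$. The
coefficients of the second are smooth and symmetric in $u,u'$, so they are smooth
in $s$ and $|z|^2$ by Glaeser's theorem \cite{Gl}. At $z=s=0$ the second term is
$\gamma(4\p_s^2+K_1(0)^2)$.

At a single root the same computation, with the one variable $u=|x_\mu-e|=|z|^2$,
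gives a positive multiple of the inverse Euclidean metric, plus a smooth term
which vanishes at $z=0$. The same holds for the terms in $\p_1^2$ and $g_0^{-1}$ at
a pole. All other terms depend smoothly on these coordinates. So $g^{-1}$ is
smooth. It is non--degenerate, because the values of $K(t)$ at the zeros of
$\hat p$, together with $K'(t)$ at the double zeros, span $\kk$.

The form $\omega$ defines a parallel section of the prolongation bundle
\cite{Sem,DG} away from a union of submanifolds of codimension at least two. Parallel
transport along the rays from a nearby point extends this section smoothly.

Over a compact subset of $\Delta$ the metric is uniformly equivalent to the
quotient of a product metric on $\cN\times Q$. As $Q$ is complete,
\begin{equation}\label{proper}
\mbox{the preimage of a compact subset of $\Delta$ is complete.}
\end{equation}
This gives the criterion for completeness.

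\subsection{The regular set}
Now let $(M,g,\omega)$ be complete and simply connected, with
$\omega\wedge\omega\not\equiv0$. Put $x_\mu=\sqrt{y_\mu}$, with one exception: if
$\ve=d_0=0$ we orient $M$, and give $x_1$ the sign of the Pfaffian of $A$. Let
$I_\mu=x_\mu(M)$. Our first lemma adapts an argument from the theory of
geodesically equivalent metrics \cite{Mat}.

\begin{lemma}\label{order}
We have $\sup y_\mu\leq\inf y_{\mu+1}$.
\end{lemma}
\begin{pf}
Along a geodesic with tangent $v$, the restriction of $\omega$ to $v^\perp$ is
parallel by \eqref{cky}. Its eigenvalues are therefore constant, and they interlace
those of $\omega$. Any two points lie on a geodesic, so the number of eigenvalues
of $iA$ above a given level varies by at most one on $M$.
\end{pf}

\begin{lemma}\label{pole}
If $d_0>0$, then $\{y_1=0\}$ is a submanifold of codimension $d_0+1$, on which
$\xi_1\neq0$. The Hessian of $y_1$ on its normal bundle is $2|\xi_1|^2g$.
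\end{lemma}
\begin{pf}
Let $y_1(q)=0$. This is a simple zero of $p$ by Lemma \ref{order}, so the eigenvalues
$y_1$ and $0$ define a smooth bundle $N$ of rank $d_0+2\geq3$ near $q$. At $q$ the
identity $\hat AR=\hat F$ shows that $\hat F$ vanishes on $\Lambda^2N$, and so
$F|_N=0$. If $\xi_1(q)=0$, then $K(0)$ and $\nabla K(0)$ vanish at $q$ by
\eqref{dK}, which is impossible. Now $A\xi_1$ is a section of $N\cap\xi_1^\perp$ of
length $x_1|\xi_1|$. By \eqref{basic} its derivative at $q$ is $-|\xi_1|^2$ times the
projection onto $N\cap\xi_1^\perp$. The claims follow.
\end{pf}

Let $M^\circ$ be the set where $\kk$ acts locally freely, with $\{y_1=0\}$ removed if
$d_0>0$. The action is locally free precisely where $\hat p$ has simple zeros, and
$\xi$ has a non--zero component in each of the corresponding eigenspaces. Apply the
slice theorem to the closure of $\exp\kk$ in the isometry group. Together with Lemma
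\ref{pole}, it shows that $M\setminus M^\circ$ is a locally finite union of
submanifolds of codimension at least two. So $M^\circ$ is connected, and $M$ is its
metric completion.

The $x_\mu$ and $\p_\mu$ are smooth on $M^\circ$. By \eqref{normal} the flow of
$\p_\mu$ rescales the metric on $V_a$ in proportion to $|p(a^2)|$. A smooth flow
cannot shrink a vector to zero in finite time, so $p(a^2)\neq0$ on $M^\circ$ for
$a\in\cC$. Thus \eqref{normal} holds near every point of $M^\circ$, by continuity
where $x_1=0$.

\begin{lemma}\label{box}
We have $M^\circ=\Delta^\circ\times P$, where $P$ is a complete transversal, and
\eqref{normal} holds globally on $M^\circ$.
\end{lemma}
\begin{pf}
The set $x_\mu(M^\circ)$ is an open interval which is dense in $I_\mu$, so it is the
interior of $I_\mu$. Let $\beta(q)$ be the supremum of $x_\mu$ on the maximal flow
line of $\p_\mu$ through $q\in M^\circ$. This function is lower semicontinuous, and
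constant on flow lines.

Take a compact path in a level set of $x_\mu$, and let $s_0$ be the minimum of $\beta$
on it. Suppose that $\beta>s_0$ at some point of the path. The path can be carried by
the flow to any level below $s_0$, and $X_\mu$ is constant on each image. So $X_\mu$
has a non--zero limit as $x_\mu\to s_0$ on all these flow lines, while $x_\nu$ and
$X_\nu$ stay constant for $\nu\neq\mu$. A flow line with $\beta=s_0$ then has finite
length, and converges in $M$. By Lemma \ref{order} and \eqref{norms} the limit lies
in $M^\circ$, a contradiction.

Hence $\beta$ is locally constant, and so constant. The same applies to the infimum.
Every flow line therefore covers the interior of $I_\mu$, and the commuting flows give
the product. A fibre $P$ is closed in $M$ by \eqref{norms}, so it is complete.
\end{pf}

\subsection{The boundary conditions}
\begin{lemma}\label{ends}
Conditions {\rm(A)} and {\rm(B)} hold. Where $x_\mu$ is at a root $e$, with $a=|e|$,
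the field $v_a$ vanishes, and rotates with unit speed a subspace of $\ker(a^2-L)$ of
dimension $d_a+2$. The leaves of $V_a\oplus\R v_a$, and the leaves of $V_0$ if there
is a pole, are round spheres, with $g_a$ and $g_0$ as in \eqref{P}.
\end{lemma}
\begin{pf}
Let $x_\mu(q)=e$ be a root, and put $N=\ker(a^2-L)$ at $q$. Suppose first that $a^2$
is a simple zero of $p$ at $q$. Then $x_\mu$ is smooth near $q$ and has an extremum
there, so $\xi_\mu$ and $K(a^2)$ vanish at $q$. Let $Z$ be the zero set of $K(a^2)$
near $q$. As $\nabla\hat p(a^2)=2AK(a^2)$, we have $x_\mu=e$ on $Z$.

By \eqref{dK}, $\nabla K(a^2)$ vanishes on $N^\perp$. Let $J$ be the complex structure
$A/e$ on $N$, or the rotation of the oriented plane $N$ if $e=0$. Differentiating
\eqref{grad} gives
\[
\mathrm{Hess}\,x_\mu=-J\,\nabla K(a^2)/\hat p'(a^2)\neq0\quad\mbox{at }q.
\]
So $x_\mu$ is a Morse--Bott function with critical set $Z$. The identity
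$U_\mu|\nabla x_\mu|^2=X_\mu(x_\mu)$ forces all non--zero eigenvalues of the Hessian to
equal $X_\mu'(e)/(2U_\mu)$. On a normal geodesic $\pm\sqrt{|x_\mu-e|}$ is a smooth
coordinate, and $X_\mu$ is a smooth even function of it. Thus $X_\mu$ is smooth at
$e$, with a simple zero. Also $2K(a^2)/(a^{2\ve}X_\mu'(e))$ rotates the normal space
with unit speed. Its least period on $M$ is therefore $2\pi$, so $|X_\mu'(e)|$ depends
only on $a$.

By \eqref{normal} the Hessian of $x_\mu$ on $V_a$ is
$x_\mu|\nabla x_\mu|^2(y_\mu-a^2)^{-1}g$, and the coefficient tends to
$X_\mu'(e)/(2U_\mu)$. Hence the normal space of $Z$ is all of $N$. The field
$\nabla x_\mu/|\nabla x_\mu|$ is smooth on the real blow--up along $Z$, and its flow
identifies the nearby level sets of $x_\mu$ with the unit normal bundle. The flow of
$\p_\mu$ shrinks $V_a\oplus\R v_a$ to zero, so this distribution is tangent to the
normal spheres. At distance $\rho$ from $Z$ we have $|p(a^2)|\sim a\lambda_a\rho^2$.
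Dividing the metric by $\rho^2$ and letting $\rho\to0$ gives
$a\lambda_ag_a=g_{FS}$. At a pole the same arguments apply to $y_1$, by Lemma
\ref{pole}, and there $|p(0)|\sim|X_1(0)|\rho^2$.

Suppose next that $q$ is a collision. Then $K(a^2)$ again vanishes at $q$. The
component $\xi_N$ is non--zero, as otherwise \eqref{dK} would give $\nabla K(a^2)=0$ at
$q$. The gradient $-2A\xi_N$ of $y_\mu+y_{\mu+1}$ is $\kk$--invariant, so it is tangent
to $Z$. On $Z$ one of $y_\mu,y_{\mu+1}$ equals $a^2$. The other one, $\tau$, is therefore
a smooth parameter on a curve in $Z$ through $q$. The points of this curve on either
side of $q$ are of the kind already treated. By \eqref{norms} the smooth function
$\tau^{-\ve}g(\xi,K(\tau))$ equals $X_\mu$ for $\tau<a^2$, and $X_{\mu+1}$ for
$\tau>a^2$.

This proves (A). It follows that every point of $\Delta$ is at finite distance, and so
is the image of a point of $M$. In particular all the collisions in (B) occur, which
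proves (B).
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{main}]
Let $a\in\cC$ be the absolute value of an end, and let $Z_a=\{p(a^2)=0\}$. On
$M\setminus Z_a$ the foliation $V_a^\perp$ is transversally modelled on $\CP^{d_a/2}$,
or on $S_0$ for a pole. The codimension of $Z_a$ is at least three, so that
$M\setminus Z_a$ is simply connected, except for a pole with $d_0=1$. In that case the
fundamental group is normally generated by the normal circles, and these have trivial
holonomy by Lemma \ref{ends}. So the developing maps are single--valued.

Together they give a Riemannian submersion from $P$ onto the product of the models, with
horizontal space $\bigoplus V_a$. Let $Q$ be a fibre. It is a complete transversal for
the remaining $a\in\cC$. Pull this fibration back to $\prod S_a$, and lift the Hopf field
of $S_a$ to $v_a$. The resulting connection is complete, and it is flat by \eqref{dtheta}.
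It has no holonomy around the factors which are circles, by Lemma \ref{ends}. The
pull--back is therefore a product, and $P=(\prod S_a\times Q)/T$ with the structure
\eqref{P}.

To prove (C), let $\cE'\subset\cE$ label the spheres which collapse over some
$x\in\Delta$, and suppose that $\tau\in U(1)^{\cE'}$ fixes a point $q_0\in Q$. The
corresponding isometry of $M$ fixes $\Delta^\circ\times\{q_0\}$. This set accumulates
at a point $q$ over $x$. At $q$ the fields $v_a$, for $a\in\cE'$, rotate mutually
orthogonal subspaces with unit speed. If $\tau\neq1$, its fixed points near $q$ are
therefore zeros of some $v_a$. No such point lies in $M^\circ$, so $\tau=1$.

The data thus define a model $M'$, which contains $M^\circ$ with complement of codimension
at least two. So $M'$ embeds isometrically in the completion $M$ of $M^\circ$. Every
point of $M$ is the end of a path of finite length in $M^\circ$, and the image of this path
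has compact closure in $\Delta$. By \eqref{proper} the path converges in $M'$. Hence
$M'=M$, and the identification is smooth by the Myers--Steenrod theorem.
\end{pf}

\section{Compact manifolds}\label{sec4}
Suppose that $\ell\geq1$, that all $I_\mu$ are closed, and that $I_1$ is compact.
Reversing the orientation if necessary, assume that $|\min I_1|\leq\max I_1$. A
\emph{chain} is a maximal sequence of consecutive intervals, each of which meets the next.
A chain is \emph{central} if it starts with $I_1=[-a,a]$, or with a pole. It is
\emph{projective} if it is bounded and not central.

The manifold $\cN$ has one factor for each chain. For a projective chain with ends $e_i$
the elliptic coordinates
\begin{equation}\label{elliptic}
|z_i|^2=\prod_\mu(e_i-x_\mu)\Big/\prod_{j\neq i}(e_i-e_j),
\end{equation}
with $\mu$ running over the chain, identify the factor with the odd--dimensional sphere
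$\sum|z_i|^2=1$. For an unbounded non--central chain the same formula, with the opposite
sign, identifies it with a complex vector space. For a bounded central chain use $y_\mu$
and $0,a_1^2,a_2^2,\dots$ in \eqref{elliptic}, where the $a_i$ are the positive ends, and
take $z_0\in\R^{1+d_0}$. The factor is again a sphere.

\begin{lemma}\label{lattice}
Suppose that $\ve=0$, and that there is no unbounded central chain. Then there is at most
one projective chain. Let $\cE'$ be obtained from $\cE$ by deleting the absolute value of
any one end of this chain, with $\cE'=\cE$ if there is no such chain. Then $U(1)^{\cE'}$
acts freely on $Q$, and the $v_a$ with $a\in\cE'$ are a basis of the lattice of
$2\pi$--periodic elements of $\kk$.
\end{lemma}
\begin{pf}
Delete one end from each projective chain. There remain $\ell$ elements of $\cE$, whose
spheres all collapse over one vertex of $\Delta$. By (C) their torus acts freely on $Q$.
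The corresponding $v_a$ are therefore a basis of the lattice, and the absolute value of
their determinant does not depend on the choices. Up to a factor for each $a$, it is the
Vandermonde determinant of the $a^2$.

Suppose that there are two projective chains, and let $\alpha<\alpha'$ and $\beta<\beta'$
be the squares of two ends of each. Comparing the four choices gives
$(\beta-\alpha)(\beta'-\alpha')=(\beta'-\alpha)(\beta-\alpha')$. This says that
$(\alpha'-\alpha)(\beta'-\beta)=0$, which is false.
\end{pf}

\begin{theo}\label{compact}
Let $M$ be compact and simply connected, and let $\omega$ be a non--parallel solution of
\eqref{cky} with $\omega\wedge\omega\not\equiv0$. Suppose that $\ve=0$, as is always the
case if $n$ is even. Then $M$ is a fibre bundle over a product $\prod B_a$, possibly a
point, in which all factors with $a>0$ are K\"ahler. The fibre is a sphere, a complex
projective space, or a sphere bundle over a complex projective space.
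\end{theo}
\begin{pf}
As $\xi\not\equiv0$ we have $\ell\geq1$. By Lemma \ref{lattice} the torus $\exp\kk$ acts
freely on $Q$. Let $B$ be the quotient. Then $M=(\cN\times Q)/T$ fibres over $B$ with fibre
$\cN/T'$, where $T'$ is the kernel of $T\to\exp\kk$. The base is simply connected, so it is
a product by de Rham's theorem. If there is no projective chain, then $T'$ is trivial and
$\cN$ is a sphere. Otherwise $\cN$ is $S^{2k+1}$ or $S^d\times S^{2k+1}$. By Lemma
\ref{lattice}, $T'$ is then a circle which acts on $S^{2k+1}$ with weights $\pm1$.
\end{pf}
\noindent
If $\ve=1$ then all chains of a compact solution are projective, and $\cN$ is a product of
odd--dimensional spheres.

\section{Gravitational instantons}\label{sec5}
Let $\omega$ be a principal tensor, so that $n=2m$, $\ell=m$, $\ve=0$ and $\cC$ is empty.
By \cite{CLP,HHOY}, the metric \eqref{normal} satisfies $\mathrm{Ric}=\Lambda g$ if and
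only if
\begin{equation}\label{ein}
X_\mu=f(x_\mu^2)+b_\mu x_\mu,
\end{equation}
where the $b_\mu$ are constants, and $f$ is a polynomial of degree at most $m$ whose
coefficient of degree $m$ is a fixed non--zero multiple of $\Lambda$. If all $b_\mu$
vanish, then $g$ has constant curvature.

\begin{theo}\label{einstein}
Let $(M,g)$ be a complete simply connected Einstein manifold of dimension $2m\geq4$ with a
principal tensor. If $\Lambda>0$ then it is a round sphere. If $\Lambda=0$ then it is flat,
or it is one of the following models.
\begin{enumerate}
\item[(i)] $M=\R^{2m}$, with $|a_1|<a_2<\dots<a_m$ and intervals
\[
[a_1,a_2],\ \dots,\ [a_{m-1},a_m],\ [a_m,\infty).
\]
\item[(ii)] $M=S^{2j}\times\R^{2m-2j}$, with $1\leq j<m$, $0<a_1<\dots<a_m$ and intervals
\[
[-a_1,a_1],\ [a_1,a_2],\ \dots,\ [a_{j-1},a_j],\quad
[a_{j+1},a_{j+2}],\ \dots,\ [a_m,\infty).
\]
\item[(iii)] $m=3$ and $M=\CP^3\setminus\{\mathrm{point}\}$, with $|a_1|<a_2<a_3$ and
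intervals
\[
[a_1,a_2],\ [a_2,a_3],\ [a_1+a_2+a_3,\infty).
\]
\end{enumerate}
Each choice of the $a_i$ gives a complete Ricci--flat metric, unique up to a constant factor.
\end{theo}
We shall first construct the metrics, and then show that there are no others.

\subsection{Existence}
We use completely monotone functions, whose $k$--th derivatives, and hence $k$--th divided
differences, have sign $(-1)^k$.

For (i) put $\rho(y)=\prod_{i\geq2}(y-a_i^2)$ and
\[
X_\mu=\rho(x^2)\big(\psi(a_1)-\psi(x)\big),\qquad
\psi(x)=(-1)^m\sum_{i\geq2}\frac1{\rho'(a_i^2)(x+a_i)}.
\]
By Lagrange interpolation the odd part of $\rho(x^2)\psi(x)$ is $(-1)^mx$, so \eqref{ein}
holds with $\Lambda=0$. For $x>-a_2$ the function $y\mapsto(x+\sqrt y)^{-2}$ is completely
monotone on $y\geq a_2^2$, and so $\psi'(x)<0$. Thus $X_\mu$ is a positive multiple of
$(x-a_1)\rho(x^2)$, and has the required signs and simple zeros.

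For (ii) put $k=m-j$ and $\rho(y)=\prod_{i\leq j}(y-a_i^2)$. The function $\sqrt y/\rho(y)$
is completely monotone on $y>a_j^2$, being the product of $y^{-1/2}$, $y/(y-a_1^2)$ and the
remaining $(y-a_i^2)^{-1}$. Let $l$ be the polynomial of degree less than $k$ which
interpolates it at $a_{j+1}^2,\dots,a_m^2$. Set
\[
X_\mu=(-1)^{k-1}(\rho l)(x^2)\quad(\mu\leq j),\qquad
X_\mu=(-1)^k\big(x-(\rho l)(x^2)\big)\quad(\mu>j).
\]
Newton's formula shows that $l>0$ for $y\leq a_{j+1}^2$. The remainder formula shows that
the second function is a positive multiple of $\prod_{i=1}^m(x^2-a_i^2)$ for $x>a_j$. The
signs and zeros are again as required.

In both cases the $m$ vectors $v_a$ are a basis of $\kk$. We take for $Q$ the torus which
they define, and then $M=\cN$. For (iii) put $\sigma=a_1+a_2+a_3$ and
\begin{equation}\label{bolt}
X_1=X_2=(x+\sigma)\prod_i(x-a_i),\qquad X_3=(x-\sigma)\prod_i(x+a_i).
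\end{equation}
These have the form \eqref{ein}. Whenever $\cE$ has $m+1$ elements, with corresponding roots
$e$, we have
\begin{equation}\label{relation}
\sum_e\frac{K(e^2)}{Z'(e^2)}=0,\quad\mbox{that is}\quad\sum_e\pm N_ev_{|e|}=0,\qquad
N_e=\frac{X_\mu'(e)}{Z'(e^2)},
\end{equation}
where $Z(y)=\prod_{a\in\cE}(y-a^2)$. For \eqref{bolt} all four $|N_e|$ equal
$\prod_i(\sigma-a_i)^{-1}$. So any three of the $v_a$ are a basis of one lattice, and (C)
holds for the corresponding torus $Q$. Then $M=(S^5\times\C)/U(1)$ with weights $\pm1$, which
is $\CP^3$ minus a point.

In all three cases $x_m$ is proper, and $|\nabla x_m|^2=X_m/U_m$ is bounded for large $x_m$.
So the metrics are complete. Note also that $b_m\neq0$.

\subsection{Uniqueness}
Put $\chi(y)=2yf'(y)-f(y)$, so that
\begin{equation}\label{chi}
xX_\mu'-X_\mu=\chi(x^2),\qquad (X_\mu/x)'=\chi(x^2)/x^2 .
\end{equation}
\begin{lemma}\label{closed}
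If $\Lambda\geq0$ then all $I_\mu$ are closed. The interval $I_m$ is bounded if and only if
$\Lambda>0$.
\end{lemma}
\begin{pf}
If $\Lambda>0$ then $M$ is compact, so let $\Lambda=0$. A finite endpoint $e$ which is not in
$I_\mu$ is at infinite distance. It is then a multiple zero of $X_\mu$, and $\chi(e^2)=0$. In
particular $X_\mu$ vanishes at all finite endpoints, so $f$ and $\chi$ are non--zero. By
Rolle's theorem $\chi(x^2)$ vanishes inside each of $I_2,\dots,I_{m-1}$. As
$\deg\chi\leq m-1$, there is at most one further zero of $\chi$, counted with multiplicity.

By \eqref{chi}, $\chi(x^2)$ has the same sign just below $\sup I_\mu$ and just above
$\inf I_{\mu+1}$. So the further zero is at neither of these points. If $I_m$ is bounded,
the further zero lies inside $I_m$. There remains $e=\inf I_1$, and we may assume that
$|e|<e'=\sup I_1$. If $e\geq0$ is a multiple zero, then $X_1/x$ vanishes at $e$ and $e'$, and
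Rolle's theorem gives one zero too many. If $e<0$, then $\chi(0)=-X_1(0)$ has the same sign
as $\chi$ just below $e'^2$, so $\chi$ cannot have a single zero in between. Hence all
$I_\mu$ are closed.

If $I_m$ were bounded, then the subharmonic function $|v_a|^2$, which depends only on
$x\in\Delta$, would attain its maximum. It would be constant, although $v_a$ has zeros.
\end{pf}

By (B) the constant $b_\mu$ is the same along a chain. On a central chain it vanishes, since
$X_1(\pm a)=0$. Suppose that there is no projective chain. A single central chain gives
constant curvature. Otherwise $\Lambda=0$, and the intervals are those of (i) or (ii). Then
$f$ is determined by $b_m$ and the $a_i$ through interpolation, and $Q$ is determined by
Lemma \ref{lattice}. Theorem \ref{einstein} now follows from

\begin{prop}\label{nobolt}
If $\Lambda\geq0$ and there is a projective chain, then the metric is a constant multiple of
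the one given by \eqref{bolt}.
\end{prop}
\begin{pf}
By Lemma \ref{lattice} this chain is unique. Let $c_0<\dots<c_r$ be its ends, where
$|c_0|<c_1$. The other elements $a$ of $\cE$ are \emph{inner}, belonging to a central chain,
or \emph{outer}, belonging to an unbounded chain. Outer elements exist exactly when
$\Lambda=0$. If inner elements exist then $c_0>0$.

Here $\cE$ has $m+1$ elements, so \eqref{relation} applies. The signs of the $X_\mu$ show
that $N_e$ has one sign on each chain, and opposite signs on adjacent chains. By Lemma
\ref{lattice} every $N_e$ is an integer multiple of every $N_{c_i}$. Therefore
\begin{equation}\label{N}
N_{c_0}=\dots=N_{c_r}=N,\qquad N_a=-n_aN,
\end{equation}
where the $n_a$ are positive integers. As $\chi(e^2)=eX_\mu'(e)$, partial fractions give
\begin{equation}\label{frac}
\frac{\chi(y)}{NZ(y)}=\sum_i\frac{c_i}{y-c_i^2}-\sum_a\frac{n_aa}{y-a^2}.
\end{equation}
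If $c_i>0$, then both $\chi(x^2)/x^2$ and the derivative of $Z(x^2)/x^2$ have integral zero
over $[c_i,c_{i+1}]$. Combining the two we find
\begin{equation}\label{H}
\int_{c_i}^{c_{i+1}}H\,\frac{Z(x^2)}{x^2}\,dx=0,\qquad
H=\sum_k\frac1{x+c_k}-\frac1x+\sum_a\frac{x+n_aa}{x^2-a^2}.
\end{equation}
In particular $H$ has a zero inside each such interval.

\smallskip
\emph{The case $\Lambda>0$.} All terms of the last sum in $H$ are positive. If $r\geq2$, then
on $(c_{r-1},c_r)$ the terms with $k=r-1$ and $k=r-2$ together exceed $1/x$. So $H>0$ there,
a contradiction. If $r=1$, then inner elements exist because $m\geq2$. The function
$\rho=\prod_a(x^2-a^2)$ is positive and increasing on $[c_0,c_1]$. The first three terms of
$H$ contribute
\[
\int_{c_0}^{c_1}\rho\,\Big(c_0+c_1-x-\frac{c_0c_1}x\Big)\Big(x-\frac{c_0c_1}x\Big)\frac{dx}x
\]
to $\int H|Z|x^{-2}dx$. The substitution $x\mapsto c_0c_1/x$ shows that this is positive,
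which again contradicts \eqref{H}.

\smallskip
From now on $\Lambda=0$. Then $\deg\chi\leq m-1$, and \eqref{frac} gives
\begin{equation}\label{balance}
\sigma:=\sum_ic_i=\sum_an_aa .
\end{equation}

\emph{The case $\Lambda=0$ with inner elements $a_1<\dots<a_j$.} All terms of $H$ except
$-1/x$ decrease on $[c_0,c_r]$. So does the sum of $-1/x$ and the term of $a_1$. Hence
$r=1$. By \eqref{balance} there is one outer element $e$, with $n_e=1$, and
$\sum n_{a_i}a_i<c_0$.

Since $b_1=0$, we have $f=l(y)\prod(y-a_i^2)$ with $\deg l\leq1$. The function $f(x^2)/x$
takes equal values at $c_0$ and $c_1$, while $\prod(x^2-a_i^2)/x$ increases. So $l$ has a
positive zero. Thus all zeros $\zeta$ of $f$ are positive, and
\[
\frac{\chi(-t)}{f(-t)}=\sum_\zeta\frac{2t}{t+\zeta}-1
\]
vanishes for some $t\in(0,a_1^2)$. At $y=-t$, equation \eqref{frac} and the Cauchy--Schwarz
inequality give
\[
\frac2{c_0}>\sum_i\frac{c_i}{c_i^2+t}>\sum_i\frac{n_{a_i}}{2a_i}>
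\frac{(\sum_in_{a_i})^2}{2c_0}.
\]
So $j=1$, $n_{a_1}=1$ and $c_0+c_1=a_1+e=\sigma$. Now \eqref{frac} determines $\chi$, and
shows that $f$ is a non--zero multiple of $(y+c_0c_1)(y+a_1e)-\sigma^2y$. At $y=a_1^2$ this
equals $\sigma a_1(c_0c_1-a_1e)>0$. But $f(a_1^2)=0$, a contradiction.

\smallskip
\emph{The case $\Lambda=0$ without inner elements.} If $c_0>0$, then $xH$ is strictly concave
on $[c_0,c_r]$. If $c_0\leq0$, then $H$ is strictly decreasing on $[c_1,c_r]$. In both cases
$r\leq2$. By \eqref{balance}, $\sum n_a\leq r$.

If $r=1$, there is one outer element $e$ and $m=2$. Then $X_1$ is quadratic, and $N_{c_i}$ is
proportional to $1/(c_i^2-e^2)$. This contradicts \eqref{N}.

Let $r=2$, with two outer elements $e,e'$. Then $\sigma=e+e'>2c_2$, so $c_0>0$ and
$\sigma<4c_1$. On $(c_1,c_2)$ we get
\[
xH<2-\frac x{e-x}-\frac x{e'-x}\leq2-\frac{4x}{\sigma-2x}<0,
\]
which contradicts \eqref{H}.

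So $r=2$, there is one outer element $e$, and $m=3$. The polynomial $X_1=X_2$ has no cubic
term, so it is a multiple of $(x+\sigma)\prod(x-c_i)$. Then $N_{c_i}$ is proportional to
$(\sigma^2-c_i^2)/(e^2-c_i^2)$, and \eqref{N} forces $e=\sigma$. This determines $b_3$, and
gives \eqref{bolt}.
\end{pf}

\section{Type $D$ without K\"ahler metrics}\label{sec6}
The Weyl tensor of a metric with a CKY tensor commutes with this tensor, and is of type $D$
in the sense of \cite{MT,DG}. In four dimensions a Ricci--flat metric of type $D$ is conformal
to K\"ahler \cite{De}. The metrics of Theorem \ref{einstein} show that this fails in every
higher even dimension, even on $\R^{2m}$.

\begin{theo}\label{moduli}
Let $m\geq3$. The metrics {\rm(i)--(iii)} have holonomy $SO(2m)$, and are not conformal to
K\"ahler on any open set. Two metrics in one family are homothetic only if their parameters
$(a_1,\dots,a_m)$ are proportional.
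\end{theo}
\begin{pf}
By \eqref{norms} and \eqref{ein}, $|\xi|^2$ differs by a constant from
$\Psi=\sum b_\mu x_\mu/U_\mu$. Since $\nabla|\xi|^2=-2F\xi$, we have
$F=(\p_\mu\Psi/2x_\mu)A$ on the eigenplane $E_\mu$ of $y_\mu$. It follows from
$\hat AR=\hat F$ that $R$ preserves the Cartan subalgebra
$\mathfrak t=\bigoplus\Lambda^2E_\mu$, and acts on the two root planes in $E_\mu\wedge E_\nu$
by the scalars
\[
k^\pm_{\mu\nu}=\frac{\p_\mu\Psi\pm\p_\nu\Psi}{2(x_\mu\pm x_\nu)},\qquad
s_{\mu\nu}:=k^+_{\mu\nu}+k^-_{\mu\nu}=\frac{x_\mu\p_\mu\Psi-x_\nu\p_\nu\Psi}{y_\mu-y_\nu}.
\]
These are rational functions, and $b_m\neq0$. The part of $\p_\mu\Psi\pm\p_m\Psi$ which is odd
in both $x_\mu$ and $x_m$ has a pole along $y_m=y_\nu$, for any third index $\nu$. So
$k^\pm_{\mu m}\not\equiv0$. The holonomy algebra thus contains all $E_\mu\wedge E_m$ with
$\mu<m$, and these generate $\mathfrak{so}(2m)$.

The part of $s_{\mu m}$ which is odd in $x_m$ has a pole of order three along $y_m=y_\mu$. For
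every other pair of indices the order is at most two. So at a generic point no transposition
of indices preserves all the $s_{\mu\nu}$. The stabiliser of $R$ in $\mathfrak{so}(2m)$
contains $\mathfrak t$. If it were larger it would contain a root subalgebra, whose Weyl
reflection exchanges two of the $E_\mu$. Hence it equals $\mathfrak t$.

Let $\omega'$ be any local CKY tensor. It stabilises the Weyl tensor $R$ \cite[\S3]{DG}, so
at generic points it lies in $\mathfrak t$, with eigenvalues $x'_\mu$. Let $Y,Y'$ be complex
eigenvectors of $A$ in different planes, with eigenvalues $i\lambda,i\lambda'$. Then
$(\nabla_X\omega)(Y,Y')=i(\lambda+\lambda')g(\nabla_XY,Y')$, and similarly for $\omega'$. Put
$X=\bar Y$, and compare the two CKY equations. As $g(\xi,Y')\neq0$, we find
\[
\frac{x'_\nu\pm x'_\mu}{x_\nu\pm x_\mu}=\alpha_\nu\pm\gamma_{\mu\nu},
\]
where $\alpha_\nu$ comes from $\delta\omega'$ and $\gamma_{\mu\nu}$ from $d\omega'$. Adding
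these equations gives $x_\nu x'_\nu-x_\mu x'_\mu=\alpha_\nu(y_\nu-y_\mu)$, and so
$x_\mu x'_\mu=\alpha x_\mu^2+\beta$ with $\alpha,\beta$ independent of $\mu$.

A K\"ahler metric in the conformal class would give $x'_\mu=\pm\phi$ with $\phi\neq0$. Then the
polynomial $\alpha t^2-\phi t+\beta$ would have $m\geq3$ distinct zeros, which is impossible.
If $\omega'$ is closed then $\gamma_{\mu\nu}=0$, so $\omega'=\alpha\omega$, and $\alpha$ is
constant. A homothety therefore preserves $\omega$ up to a constant factor, and preserves the
intervals $I_\mu$ up to a common scale.
\end{pf}

\section{Outlook}
Theorem \ref{main} reduces the search for complete Einstein metrics with a closed CKY tensor to
conditions on finitely many parameters and on the transversal $Q$. We have solved these conditions
for principal tensors in even dimensions with $\Lambda\geq0$. The other cases are richer. Constant
eigenvalues allow the Page metric \cite{Page}. In odd dimensions with $\ve=1$ the vectors $v_a$ at a
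vertex no longer span $\kk$, so Lemma \ref{lattice} does not apply, and there are infinitely many
compact Einstein examples \cite{HSY,GLPP}. We do not know whether a compact Einstein metric can have
three or more chains. We have also left open the case $\Lambda<0$, and the global theory of CKY
tensors which are not closed in any scale.

\end{document}
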